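\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cutting a Hamilton cycle into $k$ cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Minimum degree $n/2$ is what it takes to force a $2$-factor with exactly $k$ cycles in a large graph on $n$ vertices. Buci\'c, Jahn, Pokrovskiy and Sudakov proved that in Hamiltonian graphs minimum degree $\eps n$ is already enough, for any fixed $\eps>0$. We give a short, self-contained proof of their theorem, which works down to minimum degree $n^{1-1/(2k)}\log n$. It finds a Hamilton cycle that can be cut into $k$ paths, each of which has adjacent ends.
\end{abstract}

\section{Introduction}

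Dirac \cite{Dirac52} proved that a graph $G$ on $n\ge 3$ vertices is Hamiltonian as soon as its minimum degree $\delta(G)$ reaches $n/2$. A Hamilton cycle is the connected case of a \emph{$2$-factor}, that is, a collection of vertex-disjoint cycles covering all the vertices, and one may ask for any other number of cycles instead. Brandt, Chen, Faudree, Gould and Lesniak \cite{Brandt97} showed that Dirac's condition gives a $2$-factor with exactly $k$ cycles whenever $n\ge 4k$.

The bound $n/2$ cannot be lowered, since an unbalanced complete bipartite graph has no $2$-factor at all. Faudree, Gould, Jacobson, Lesniak and Saito \cite{Faudree05} conjectured that for large \emph{Hamiltonian} graphs the constant $1/2$ can be replaced by a smaller one, and confirmed this for $k=2$. S\'ark\"ozy \cite{Sarkozy08} settled the conjecture for every $k$, and DeBiasio, Ferrara and Morris \cite{DeBiasio14} showed that any constant above $2/5$ will do. Buci\'c, Jahn, Pokrovskiy and Sudakov then proved that every positive constant works.

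\begin{thm}[\cite{BJPS20}]\label{thm:bjps}
Fix a positive integer $k$ and a real $\eps>0$. If $n$ is large enough in terms of $k$ and $\eps$, then every $n$-vertex Hamiltonian graph $G$ with $\delta(G)\ge \eps n$ has a $2$-factor with exactly $k$ cycles.
\end{thm}

Their proof counts colour-alternating cycles in an auxiliary graph, obtains a blow-up of one of them from the hypergraph K\H{o}v\'ari--S\'os--Tur\'an theorem, and orders this blow-up. It then analyses two rewiring operations, one raising and one lowering the number of cycles.

A second proof is due to Espuny D\'iaz, Gir\~ao, Granet and Kronenberg \cite{EGGK26}, who show that minimum degree $n^{1-c}$ suffices for a small constant $c>0$. They also allow $k$ to grow with $n$, and only require $G$ to have a $2$-factor with at most $k$ cycles. They partition the graph in the spirit of dependent random choice, use a two-stage process to build a Hamilton cycle along which many $4$-cycles can be switched, and select suitable switches using theorems on graph drawings.

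The purpose of this paper is to give a much simpler proof of Theorem~\ref{thm:bjps}, which needs nothing beyond the union bound and the handshake lemma. It yields the following explicit bound at no extra cost.

\begin{thm}\label{thm:main}
Fix a positive integer $k$. If $n$ is large enough in terms of $k$, then every $n$-vertex Hamiltonian graph $G$ with $\delta(G)\ge n^{1-1/(2k)}\log n$ has a $2$-factor with exactly $k$ cycles.
\end{thm}

Since $n^{1-1/(2k)}\log n=o(n)$, Theorem~\ref{thm:bjps} follows at once.

\subsection{An overview of the proof}

Suppose that $G$ contains all edges between two disjoint sets $A$ and $B$, and that some oriented Hamilton cycle steps from $A$ to $B$ at least $k$ times. Deleting $k$ of these steps leaves $k$ paths from $B$ to $A$. If none of them is too short, each closes into a cycle and we are done.

To reach this situation we pick small random sets $Y_1,\dots,Y_r$ and divide the other vertices into classes $X_1,\dots,X_r$ so that $X_i$ is completely joined to $Y_i$. We then take a Hamilton cycle with as many edges as possible in these $r$ complete bipartite graphs. If every $Y_i$ had a vertex meeting no such edge of the cycle, a lemma of Thomassen \cite{Thomassen97} would let us reroute the cycle at these $r$ vertices and gain an edge. So for some $i$ the cycle has at least $|Y_i|$ edges between $X_i$ and $Y_i$, and at least half of them point the same way.

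The idea of applying Thomassen's lemma to a Hamilton cycle with the maximum number of desirable edges comes from \cite{EGGK26}, which is the closest earlier work. Our contribution is to take as desirable the edges of disjoint complete bipartite graphs, fixed in advance and covering all the vertices. Any transversal of the sets $Y_i$ then dominates all the classes $X_i$, which is what Thomassen's lemma needs. Moreover, the $k$ cycles appear in one step, so there are no interactions between switches to analyse.

\section{Preliminaries}

All graphs are finite and simple, and logarithms are natural. Let $H$ be a Hamilton cycle of a graph. An \emph{$H$-neighbour} of a vertex is one of its two neighbours on $H$. A non-empty vertex set $S$ is \emph{scattered} on $H$ if any two of its vertices are at distance at least $3$ in $H$. Equivalently, $H-S$ consists of exactly $|S|$ paths, each with at least two vertices. In particular, if $S$ is scattered on $H$ and $H'$ is a Hamilton cycle with $H'-S=H-S$, then $S$ is scattered on $H'$ too.

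\subsection{Small sets inside neighbourhoods}

Our first lemma is a variant of the standard random construction of a dominating set. It is the only place where the minimum degree is used.

\begin{lem}\label{lem:cover}
Let $s$ be a positive integer and let $n$ be large enough in terms of $s$. Let $G$ be an $n$-vertex graph with a Hamilton cycle $H$ and with $\delta(G)\ge d:=n^{1-1/(s+1)}\log n$. Then there are disjoint vertex sets $Y_1,\dots,Y_r$ of size $s$, whose union is scattered on $H$, such that the neighbourhood in $G$ of every vertex contains some $Y_i$.
\end{lem}

\begin{proof}
Let $r=\lfloor d/(10s)\rfloor$. Choose $rs$ vertices one at a time, each uniformly at random among the vertices at distance at least $3$ in $H$ from all those chosen before. Let $Y_1$ consist of the first $s$ of them, $Y_2$ of the next $s$, and so on.

Fix a vertex $v$. At every step at most $5rs\le d/2$ vertices are unavailable. So, whatever the earlier choices were, the next vertex is a neighbour of $v$ with probability at least $p:=d/(2n)$. Hence the probability that no $Y_i$ lies in the neighbourhood of $v$ is at most $(1-p^s)^r\le e^{-rp^s}$. For large $n$ we have
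\[
rp^s\ge \frac{d}{20s}\left(\frac{d}{2n}\right)^s=\frac{(\log n)^{s+1}}{20s\cdot 2^s}>\log n,
\]
so this probability is less than $1/n$. A union bound over $v$ finishes the proof.
\end{proof}

\subsection{A second Hamilton cycle}

The next lemma is a special case of a result of Thomassen \cite[Theorem~2.2]{Thomassen97}, in the form used in \cite{EGGK26}. For completeness we include its proof, which is Thomason's lollipop argument \cite{Thomason78}.

\begin{lem}\label{lem:second}
Let $S$ be scattered on a Hamilton cycle $H$ of a graph $K$. Suppose that every $H$-neighbour of a vertex of $S$ is joined to $S$ by an edge of $K$ that is not in $H$. Then $K$ has a Hamilton cycle $H'\ne H$ with $H'-S=H-S$.
\end{lem}

\begin{proof}
Call the $|S|$ paths of $H-S$ \emph{segments}. By deleting edges, we may assume that $K$ consists of $H$ and exactly one further edge from each end of each segment to $S$. Then $S$ is independent in $K$, we have $K-S=H-S$, and every end of a segment has exactly two neighbours in $S$.

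Fix an edge $uv$ of $H$ with $u\in S$. Let $\mathcal P$ be the set of Hamilton paths of $K$ that begin with $u,v$ and contain every segment as a subpath. A path $P\in\mathcal P$ alternates between vertices of $S$ and segments, and there are equally many of each. So its last vertex $z$ is an end of a segment, and $P$ uses neither of the two edges from $z$ to $S$. For each neighbour $w\in S\setminus\{u\}$ of $z$ we can \emph{rotate}
\[
P=uv\dots ww'\dots z \qquad\text{into}\qquad uv\dots wz\dots w'
\]
by adding $wz$ and deleting $ww'$. The result is another path in $\mathcal P$, and rotating it at $w$ gives back $P$. Thus rotations define a graph on $\mathcal P$, in which a path has degree $1$ if its last vertex is adjacent to $u$, and degree $2$ otherwise.

Adding the edge from the last vertex to $u$ gives a bijection between the paths of degree $1$ and the Hamilton cycles of $K$ that contain $uv$ and all the segments. By the handshake lemma, the number of these cycles is even. Since $H$ is one of them, there is another, which we take as $H'$.
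\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ be as in Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:cover} with $s=2k-1$ to any Hamilton cycle of $G$, obtaining sets $Y_1,\dots,Y_r$ with union $Y$. By that lemma we can partition $V(G)\setminus Y$ into sets $X_1,\dots,X_r$, some possibly empty, so that $G$ contains all edges between $X_i$ and $Y_i$ for each $i$. Call an edge \emph{good} if it joins $X_i$ to $Y_i$ for some $i$.

\subsection{Choosing the Hamilton cycle}

There is at least one Hamilton cycle of $G$ on which $Y$ is scattered. Among all such cycles, let $H$ be one with the largest number of good edges.

\begin{lem}\label{lem:full}
For some $i$, every vertex of $Y_i$ is incident to a good edge of $H$.
\end{lem}

\begin{proof}
Suppose not. For each $i$ pick a vertex $y_i\in Y_i$ that is incident to no good edge of $H$. The set $S=\{y_1,\dots,y_r\}$ is contained in $Y$, so it is scattered on $H$. Let $K\subseteq G$ consist of $H$ and all the good edges.

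Let $x$ be an $H$-neighbour of a vertex of $S$. As $Y$ is scattered on $H$, we have $x\notin Y$, so $x\in X_i$ for some $i$. Then $xy_i$ is a good edge, and by the choice of $y_i$ it is not in $H$. Therefore Lemma~\ref{lem:second} gives a Hamilton cycle $H'\neq H$ of $K$ with $H'-S=H-S$.

Since $S\subseteq Y$, we also have $H'-Y=H-Y$, so $Y$ is scattered on $H'$. The good edges of $H$ avoid $S$, so they all belong to $H'$. Finally, $H'$ has an edge outside $H$, and this edge is good by the definition of $K$. Thus $H'$ has more good edges than $H$, a contradiction.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $i$ as in Lemma~\ref{lem:full}. Each of the $2k-1$ vertices of $Y_i$ has an $H$-neighbour in $X_i$. So, in one of the two orientations of $H$, at least $k$ vertices of $Y_i$ have their predecessor in $X_i$. Choose $k$ such vertices and delete the edges of $H$ entering them.

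What remains is a partition of $V(G)$ into $k$ paths, each starting in $Y_i$ and ending in $X_i$. Each path contains its first vertex and the whole path of $H-Y$ that follows it, so it has at least three vertices. Its two ends are adjacent in $G$, because $X_i$ is completely joined to $Y_i$. Adding the edge between the ends of each path gives a $2$-factor of $G$ with exactly $k$ cycles.
\end{proof}

\section{Concluding remarks and open problems}

The exponent in Theorem~\ref{thm:main} tends to $1$ as $k$ grows, unlike the one in \cite{EGGK26}, so we do not recover the full result of that paper. This is the price of making all $k$ cuts inside one complete bipartite graph. Our proof produces a copy of $K_{k,k}$, and a standard random construction shows that for $k\ge2$ there are $K_{k,k}$-free graphs with average degree of order $n^{1-2/(k+1)}$.

The true threshold may be far smaller than any of these bounds. The examples in \cite{BJPS20} show only that minimum degree $k+1$ is not enough, and the authors suggest that a constant depending on $k$ might suffice. For $k=2$ our bound is $n^{3/4}\log n$. It would be interesting to get below $\sqrt n$ in this case, since $G$ may then have no $4$-cycle at all.

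\begin{thebibliography}{9}

\bibitem{Brandt97}
{\sc Brandt, S., Chen, G., Faudree, R., Gould, R.~J., and Lesniak, L.}
Degree conditions for $2$-factors.
{\em J. Graph Theory 24} (1997), 165--173.

\bibitem{BJPS20}
{\sc Buci\'c, M., Jahn, E., Pokrovskiy, A., and Sudakov, B.}
$2$-factors with $k$ cycles in Hamiltonian graphs.
{\em J. Combin. Theory Ser. B 144} (2020), 150--166. arXiv:1905.09729.

\bibitem{DeBiasio14}
{\sc DeBiasio, L., Ferrara, M., and Morris, T.}
Improved degree conditions for $2$-factors with $k$ cycles in Hamiltonian graphs.
{\em Discrete Math. 320} (2014), 51--54.

\bibitem{Dirac52}
{\sc Dirac, G.~A.}
Some theorems on abstract graphs.
{\em Proc. London Math. Soc. (3) 2} (1952), 69--81.

\bibitem{EGGK26}
{\sc Espuny D\'iaz, A., Gir\~ao, A., Granet, B., and Kronenberg, G.}
On $2$-factors of Hamiltonian graphs.
arXiv:2605.11288 (2026).

\bibitem{Faudree05}
{\sc Faudree, R.~J., Gould, R.~J., Jacobson, M.~S., Lesniak, L., and Saito, A.}
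A note on $2$-factors with two components.
{\em Discrete Math. 300} (2005), 218--224.

\bibitem{Sarkozy08}
{\sc S\'ark\"ozy, G.~N.}
On $2$-factors with $k$ components.
{\em Discrete Math. 308} (2008), 1962--1972.

\bibitem{Thomason78}
{\sc Thomason, A.~G.}
Hamiltonian cycles and uniquely edge colourable graphs.
{\em Ann. Discrete Math. 3} (1978), 259--268.

\bibitem{Thomassen97}
{\sc Thomassen, C.}
Chords of longest cycles in cubic graphs.
{\em J. Combin. Theory Ser. B 71} (1997), 211--214.

\end{thebibliography}

\end{document}
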